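# Every family of balls is strongly Borel–Cantelli for the Teichmüller flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aimino, Nicol and Todd proved a strong Borel–Cantelli lemma for the Teichmüller flow, for Masur–Veech measures and nested balls satisfying two rate conditions. We prove it for every ergodic $SL_2(\mathbb R)$-invariant measure and every family of balls, in discrete or continuous time. The radii are arbitrary and the centres may escape to infinity. We obtain an almost sure invariance principle, and hence an error term that is optimal in discrete time. We also find the exact threshold for a continuous orbit to hit shrinking balls, both in phase space and in moduli space.

## 1. Introduction

Let $G=SL_2(\mathbb R)$, $K=SO(2)$, and
$$g_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad u_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad \bar u_s=\begin{pmatrix}1&0\\s&1\end{pmatrix}.$$
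Let $\mu$ be any ergodic $G$-invariant probability measure on a stratum of unit-area translation surfaces. Marked points are allowed. Quadratic differentials are included through orientation double covers, as in [AG, §2].

By [EM], $\mu$ is a smooth measure on a connected, properly immersed affine suborbifold $X$. Put $D=\dim_{\mathbb R}X$. For a Masur–Veech measure, $X$ is a component of the stratum. We give $X$ the path metric $d$ of the Avila–Gouëzel–Yoccoz norm
$$\|w\|_x=\sup_\gamma\frac{|w(\gamma)|}{|\mathrm{hol}_x(\gamma)|},$$
where $\gamma$ runs over the saddle connections of $x$. Balls $B(x,r)$ are open.

### Previous results

* Aimino, Nicol and Todd [ANT, Theorem 6.7] treat Masur–Veech measures and nested balls $B_t$ with $\mu(B_t)\gg t^{-\gamma}$ and $\sup_t\mu(B_t)\log t<\infty$. They show that $\int_0^T1_{B_t}(g_ty)\,dt\sim\int_0^T\mu(B_t)\,dt$ almost everywhere when the right side diverges. Their balls are Euclidean balls in coordinates; see Remark 7.
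* Dowdall and Work [DW] treat every $\mu$, in discrete time, for nested $K$-invariant targets. They prove that almost every orbit hits infinitely often if and only if $\sum\mu(B_n)=\infty$. For the principal stratum they also prove a discrete-time logarithm law in moduli space $\mathcal M$, with exponent $1/\dim_{\mathbb R}\mathcal M$.
* Kelmer and Yu [KY] prove the strong Borel–Cantelli property for arbitrary sequences of $K$-invariant sets under diagonal flows on homogeneous spaces. Like [DW], they use an $L^2$ mixing bound for $K$-invariant functions. That bound does not apply to small balls in $X$.
* In other settings, Chernov and Kleinbock [CK] and Dolgopyat [Do] prove Borel–Cantelli lemmas for hyperbolic and partially hyperbolic systems on compact manifolds. Invariance principles for shrinking targets are known for some expanding and hyperbolic maps [HNTV, RS]. Maucourant [Ma] found the continuous-time hitting threshold on finite-volume hyperbolic manifolds.

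### New results

Let $\nu$ be Lebesgue measure on $[0,\infty)$ (*continuous time*) or counting measure on $\{0,1,2,\dots\}$ (*discrete time*). For a jointly measurable family of sets $A_t\subset X$, put
$$S_T(y)=\int_{[0,T)}1_{A_t}(g_ty)\,d\nu(t),\qquad E_T=\int S_T\,d\mu,\qquad \sigma_T^2=\operatorname{Var}S_T.$$
If $E_T$ is bounded, then $S_T$ is bounded almost surely.

**Theorem A.** *Let $A_t=B(x_t,r_t)$, where $x_t\in X$ and $r_t>0$ are arbitrary Borel functions of $t$. Suppose $E_T\to\infty$.*

1. *We have $\sigma_T^2\ll E_T$. On an extension of $(X,\mu)$ there is a standard Brownian motion $W$ such that, almost surely, for every $\varepsilon>0$,*
$$S_T=E_T+W(\sigma_T^2)+O(E_T^{1/3+\varepsilon}).$$
*In particular, $S_T=E_T+O(\sqrt{E_T\log\log E_T})$ and $S_T/E_T\to1$ almost surely.*

2. *In discrete time, suppose $\mu(A_n)\to0$. Then $\liminf\sigma_N^2/E_N\ge1$, the law of $(S_N-E_N)/\sigma_N$ tends to the standard normal law, and almost surely*
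$$\limsup_{N\to\infty}\frac{\pm(S_N-E_N)}{\sqrt{2\sigma_N^2\log\log\sigma_N^2}}=1.$$
*If $r_n\to0$ and $x_n$ converges to a point that is not periodic under $g_1$, then $\sigma_N^2\sim E_N$.*

The central estimate is that balls mix uniformly, at all scales and throughout the noncompact space $X$.

**Theorem B.** *There are $C,\kappa>0$ such that for all balls $B,B'\subset X$ and all $h\in G$,*
$$|\mu(hB\cap B')-\mu(B)\mu(B')|\le C\|h\|^{-\kappa}\sqrt{\mu(B)\mu(B')}.$$

A continuous orbit can hit the targets at arbitrarily large times while spending only a finite total time in them. The next two theorems determine when this hitting occurs.

**Theorem C.** *Let the points $x_n$ lie in a compact set, and let $0<r_n\le1$. Let $S_N(y)$ count the $n<N$ such that $g_ty\in B(x_n,r_n)$ for some $t\in[n,n+1]$. Its mean satisfies $E_N\asymp\sum_{n<N}r_n^{D-1}$. If this sum diverges, the conclusions of Theorem A(1) hold. If also $r_n\to0$, so do the variance lower bound and the two limit laws of A(2).*

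*In particular, fix any $x\in X$ and any nonincreasing $r:[0,\infty)\to(0,1]$. The set $\{t\ge0:g_ty\in B(x,r(t))\}$ is unbounded for almost every $y$ if $\int_0^\infty r(t)^{D-1}dt=\infty$. Otherwise it is bounded for almost every $y$.*

For example, the radii $t^{-\alpha}$ with $1/D<\alpha\le1/(D-1)$ are hit at arbitrarily large times, although the divergence hypothesis of [ANT] fails. Compactness cannot be dropped from Theorem C (Proposition 11).

For the last theorem, let $\mathcal M=\mathcal M_{g,n}$ have the Teichmüller metric $d_{\mathcal M}$. Write $[q]\in\mathcal M$ for the surface underlying a quadratic differential $q$.

**Theorem D.** *Let $\mu$ be any ergodic $G$-invariant probability measure on unit-area quadratic differentials. Fix $P\in\mathcal M$ and put $\mathcal V(r)=\mu\{q:d_{\mathcal M}([q],P)<r\}$. For every nonincreasing $r:[0,\infty)\to(0,1]$ and almost every $q$,*
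$$\liminf_{t\to\infty}\frac{d_{\mathcal M}([g_tq],P)}{r(t)}=\inf\Big\{c>0:\int_0^\infty\frac{\mathcal V(cr(t))}{r(t)}\,dt=\infty\Big\},$$
*where $\inf\emptyset=\infty$. For the Masur–Veech measure on the principal stratum, this value is $0$ if $\int_0^\infty r(t)^{6g-7+2n}dt$ diverges, and $\infty$ otherwise. For that measure, therefore, almost surely*
$$\limsup_{t\to\infty}\frac{-\log d_{\mathcal M}([g_tq],P)}{\log t}=\frac1{6g-7+2n}.$$

### Method

In compact hyperbolic systems, short-range correlations of small balls are small because a ball occupies little of any unstable leaf [CK, Do]. This fails in a cusp, where a small ball can contain a whole closed horocycle. We show that it is enough for one of the two balls to be thin along one horocycle direction. Comparing their shortest saddle connections then supplies such a direction.

Implied constants depend only on $\mu$, and on the compact set or the point $P$ where one is specified. In almost sure estimates they may also depend on the targets, the sample point and $\varepsilon$. The constant $\kappa>0$ may decrease from line to line.

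## 2. Quoted facts

**(F1) Affine structure** [EM]. There is a manifold $\widetilde Y$ properly immersed in the space of marked translation surfaces, equivariantly under $GL_2^+(\mathbb R)$ and the mapping class group $\Gamma$. The period map $\Phi$ identifies it locally with a complex subspace $V$ of relative cohomology, defined over $\mathbb R$. If $\widetilde X$ is its unit-area locus, then $X=\widetilde X/\Gamma$. The lift $\tilde\mu$ of $\mu$ is locally the cone measure of a Lebesgue measure on $V$.

**(F2) The norm** [AGY, §2.2.2], [AG, Proposition 5.5]. The norm is continuous and $\Gamma$-invariant. Let $\mathrm{sys}$ be the length of a shortest saddle connection. Along a path of length $L$, both $\mathrm{sys}$ and the norm of any fixed cohomology class change by a factor at most $e^L$. A set on which $\mathrm{sys}$ is bounded below and area is bounded above is relatively compact modulo $\Gamma$.

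Thus $X$ is a proper geodesic space. From the definition of the norm, $K$ acts by isometries and $g_t$ is $e^{2|t|}$-Lipschitz. Also $d(h_sy,y)\le|s|$ when $h_s$ is $g_s$, $u_s$, $\bar u_s$ or rotation by $s$.

**(F3) Spectral gap.** The representation of $G$ on the mean-zero space $L^2_0(\mu)$ has a spectral gap [AG, EM]. We use two standard consequences, valid for some $\eta>0$. By Nevo's spectral transfer principle [Ne, Theorem 1], the averaging operator of any probability measure $m$ on $G$ satisfies
$$\|m\|_{L^2_0(\mu)}\le\|m\|_{L^2(G)}^{2\eta}.\tag{1}$$
For $K$-invariant $f,f'$ and $t\ge0$, Ratner's estimate (see [DW, §3]) gives
$$|\operatorname{Cov}(f,f'\circ g_t)|\ll e^{-\eta t}\|f\|_2\|f'\|_2.\tag{2}$$

## 3. Uniform geometry of balls

**Lemma 1.** *There is $r_1>0$ such that $\mu(B(x,2r))\ll\mu(B(x,r))$ for all $x\in X$ and $r\le r_1$.*

*Proof.* Lift $x$ to $\widetilde X$, and write $z=\Phi(x)$ and $\|\cdot\|=\|\cdot\|_x$. For $w\in V$ with $\|w\|<1$, lift the segment $z+sw$, $0\le s\le1$, to $\widetilde Y$ for as long as possible. By (F2), its length satisfies $L'(s)\le e^{L(s)}\|w\|$, so $e^{-L(s)}\ge1-\|w\|$.

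Along the lift, the systole is bounded below. The area is a polynomial in $s$, so it is bounded above. Hence the lift has finite length and stays in a compact set modulo $\Gamma$, and it extends to $s=1$. Call its endpoint $\exp_xw$. The map $\exp_x$ is a smooth local inverse of $\Phi-z$. The norms at $x$ and $\exp_xw$ agree up to a factor $(1-\|w\|)^{-1}$.

Area is the quadratic form $Q(a+ib)=\langle a,b\rangle$, where $\langle\cdot,\cdot\rangle$ is the intersection pairing of real classes. We have shown that $Q(z+w)>0$ for $\|w\|<1$. For real $a,b\in V$, taking $w=\pm a$ and $w=\pm ib$ gives
$$|\langle a,\operatorname{Im}z\rangle|\le\|a\|,\qquad|\langle\operatorname{Re}z,b\rangle|\le\|b\|.$$
Taking $w=\pm a+ib$ with $\|a\|=\|b\|=1/3$ then gives $|\langle a,b\rangle|\le15\|a\|\|b\|$.

Let $V_0=V\cap\ker dQ_z$. For $w\in V_0$ we have $Q(z+w)=1+Q(w)$. Consider the injective chart
$$w\mapsto(1+Q(w))^{-1/2}\exp_xw\in\widetilde X.$$
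By the bounds above, it distorts norms by a factor $1+O(\|w\|)$, uniformly in $x$. It pulls $\tilde\mu$ back to a constant multiple of $(1+Q(w))^{-(D+1)/2}dw$. For $r$ below a uniform constant, the ball $\widetilde B(x,r)\subset\widetilde X$ therefore lies between the images of $\{\|w\|<r/2\}$ and $\{\|w\|<2r\}$. So there is a uniform $r_1$ such that
$$\tilde\mu(\widetilde B(x,4r))\ll\tilde\mu(\widetilde B(x,r))\qquad(r\le r_1).$$

To descend to $X$, put
$$n_r(y)=\#\{\gamma\in\Gamma:\gamma y\in\widetilde B(x,r)\},\qquad N=n_{2r}(x).$$
The integral $\int_Xn_r\,d\mu$ is a fixed multiple of $\tilde\mu(\widetilde B(x,r))$. The triangle inequality gives $n_r\le N1_{B(x,r)}$ and $n_{4r}\ge N1_{B(x,2r)}$. Integrating and cancelling $N$ proves the lemma. ∎

Fix $r_0=\min(1,r_1)/100$. A *target* is a set $A=\{\phi<r\}$ of one of two kinds:

* the ball $B(x,r)$, with $\phi(y)=d(x,y)$;
* the *tube* $\mathcal T(x,r)$, with $\phi(y)=\min_{0\le s\le1}d(x,g_sy)$.

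Its *scale* is $\rho=\min(r,r_0)$, and its enlargement is $A^+=\{\phi\le r+\rho/3\}$.

In both cases $\phi$ is $8$-Lipschitz. Moreover, if $0\le c\le\phi(y)$, there is $y'$ with $\phi(y')=c$ and $d(y,y')\le8(\phi(y)-c)$. For a tube, choose a minimizing $s$, move $g_sy$ along a geodesic towards $x$, apply $g_{-s}$, and use continuity.

The next proof is the annular decay argument of [CM, Bu].

**Lemma 2.** *There is $a>0$ such that every target satisfies $\mu(A^+)\ll\mu(A)$ and*
$$\mu(A\triangle h_sA)\ll(|s|/\rho)^a\mu(A)\qquad(h=u,\bar u;\ s\in\mathbb R).$$

*Proof.* Let $N(\delta)=\{|\phi-r|\le\delta\}$. For $0<\delta\le\rho/3$, take a maximal $\delta/8$-separated subset $\{y_i\}$ of $\{\phi=r-2\delta\}$. The balls $B(y_i,\delta/16)$ are disjoint and lie in $A\cap(N(3\delta)\setminus N(\delta))$. The balls $B(y_i,25\delta)$ cover $N(\delta)$. By Lemma 1,
$$\mu(N(\delta))\le C\mu\big(A\cap(N(3\delta)\setminus N(\delta))\big).$$
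This gives both $\mu(N(\rho/3))\le C\mu(A)$ and $\mu(N(\delta))\le\frac C{C+1}\mu(N(3\delta))$. The first inequality bounds $\mu(A^+)$. Iterating the second gives $\mu(N(\delta))\ll(\delta/\rho)^a\mu(A)$.

Finally, $A\triangle h_sA\subset N(8|s|)$, and the asserted bound is trivial for $|s|>\rho/24$. ∎

For $h\in\{g,u,\bar u\}$ and a Borel set $F$, define
$$\Theta_h(F,L)=\sup_{z\in X}\frac1L\big|\{s\in[0,L]:h_sz\in F\}\big|.$$
Invariance of $\mu$ gives $\mu(F)\le\Theta_h(F,L)$.

**Lemma 3.** *For every target $A$, Borel set $F$ and $t\in\mathbb R$,*
$$\mu(g_tA\cap F)\ll\mu(A)\min\Big\{\Theta_g\big(F,\tfrac\rho{24}\big),\ \Theta_u\big(F,\tfrac{e^{2t}\rho}{24}\big),\ \Theta_{\bar u}\big(F,\tfrac{e^{-2t}\rho}{24}\big)\Big\}.$$

*Proof.* Let $(h,L)$ be one of the three pairs. By invariance,
$$\mu(g_tA\cap F)=\int\frac1L\big|\{s\in[0,L]:h_sz\in g_tA\cap F\}\big|\,d\mu(z).$$
Since $g_{-t}u_sg_t=u_{se^{-2t}}$ and $g_{-t}\bar u_sg_t=\bar u_{se^{2t}}$, the integrand vanishes outside $g_tA^+$. Apply Lemma 2. ∎

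## 4. Short saddle connections and overlaps

Let $\Lambda(y)\subset\mathbb R^2=\mathbb C$ be the set of holonomies of saddle connections of $y$. It is locally finite, and $\Lambda(hy)=h\Lambda(y)$.

In Lemmas 4 and 5, $B=B(x,r)$ has $r\le r_0$, we write $\ell=\mathrm{sys}(x)$, and $v\in\Lambda(x)$ is a fixed vector of length $\ell$.

**Lemma 4.** *There is $N_0$, depending only on the stratum, such that every $y\in B$ satisfies:*

1. $\mathrm{sys}(y)\ge0.99\ell$;
2. *$\Lambda(y)$ has at most $N_0$ vectors of length at most $1.2\ell$;*
3. *some $w\in\Lambda(y)$ has $|w-v|\le2r\ell$.*

*Proof.* Part 1 follows from (F2).

For part 2, consider the saddle connections of length at most $\frac54\mathrm{sys}(y)$ leaving a given singular or marked point, in angular order. Suppose two consecutive ones make an angle less than $\pi/6$. No ray between them meets a singular or marked point within distance $\frac54\mathrm{sys}(y)$. So they span an immersed triangle whose third side is a saddle connection. Its length is at most $(\frac14+\frac{5\pi}{24})\mathrm{sys}(y)<\mathrm{sys}(y)$, which is impossible. The total cone angle is fixed and $1.2\ell\le\frac54\mathrm{sys}(y)$, so part 2 follows.

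For part 3, follow the saddle connection with holonomy $v$ along a path of length less than $r$ from $x$ to $y$. While it persists, its holonomy $w$ satisfies $|\log(w/v)|\le r$, by the definition of the norm. It can cease to persist only by breaking into at least two saddle connections. This would require $e^r\ell\ge2(0.99)\ell$, which is false. ∎

For $i=1,2$ and $\theta>0$, let $B^{i,\theta}$ be the set of $y\in B$ for which some $w\in\Lambda(y)$ satisfies $|w-v|\le2r\ell$ and $|w_i|\ge\theta\ell$.

**Lemma 5.**

1. *For $L\le1$, we have $\Theta_g(B,L)\ll r/L$.*
2. *For all $L>0$, both $\Theta_u(B^{2,\theta},L)$ and $\Theta_{\bar u}(B^{1,\theta},L)$ are $\ll r(1+1/(\theta L))$.*
3. *For a compact set $\mathcal C$ there is $r_{\mathcal C}\in(0,r_0)$ with the following property. If $x\in\mathcal C$ and $r\le r_{\mathcal C}$, then $\Theta_h(\mathcal T(x,r),L)\ll r(1+1/L)$ for $h=u,\bar u$ and all $L>0$.*

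*Proof.* (1) It suffices to show that the orbit of any $z$ spends time $O(r)$ in $B$ during an interval $I$ of length $1/10$. Fix $s_0\in I$ with $g_{s_0}z\in B$, if one exists. For each $s\in I$ with $g_sz\in B$, some $w\in\Lambda(z)$ has $|g_sw-v|\le2r\ell$. Then $|g_{s_0}w|\le1.2\ell$, so at most $N_0$ vectors $w$ occur. Each occurs for a set of times of diameter $O(r)$, because $|g_{s'}w-g_sw|\ge\frac12|s'-s||g_sw|$ for $s,s'\in I$.

(2) We treat $u$; for $\bar u$, exchange the coordinates. Fix $z$. Consider the finitely many $w\in\Lambda(z)$ with $|w_2|\ge\theta\ell$ for which there is $s_w\in[0,L]$ satisfying
$$u_{s_w}z\in B,\qquad|u_{s_w}w-v|\le2r\ell.$$
Put $\lambda_w=\ell/|w_2|\le1/\theta$. The vector $u_sw$ moves along a line with speed $|w_2|$. Hence the time spent in $B^{2,\theta}$ is at most $4r\sum_w\lambda_w$.

Let $J_w$ be the interval with centre $s_w$ and radius $\lambda_w/10$. On $J_w$ we have $|u_sw|\le1.2\ell$. By Lemma 4(2), each centre lies in at most $N_0$ of these intervals.

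It follows that any point $s$ lies in at most $2N_0$ of them. Indeed, consider the intervals that contain $s$ and have their centres on a given side of $s$. They all contain the nearest of those centres. Since every $J_w$ lies in $[-1/\theta,L+1/\theta]$, we get $\sum_w\lambda_w\ll L+1/\theta$.

(3) Again we treat $u$. Every surface has two nonparallel saddle connections, and they persist nearby. By compactness, for each $x\in\mathcal C$ there is $b\in\Lambda(x)$ with $|b|\ll1$ and $|b_2|\gg1$ such that every $y\in B(x,r)$, $r\le r_{\mathcal C}$, has a holonomy vector $b+O(r)$.

Suppose $u_sz\in\mathcal T(x,r)$ with $s\in[0,1]$. Then $g_\tau u_sw=b+O(r)$ for some $\tau\in[0,1]$ and $w\in\Lambda(z)$. Here $z$ lies within distance $3$ of $\mathcal C$ and $|w|\ll1$, so there are $O(1)$ choices of $w$. For small $r_{\mathcal C}$ we also have $|w_2|\gg1$. Multiplying the two coordinates eliminates $\tau$:
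$$(w_1+sw_2)w_2=b_1b_2+O(r).$$
For each $w$, this confines $s$ to an interval of length $O(r)$. Now cover $[0,L]$ by unit intervals. ∎

Call a family of sets $A$, with assigned scales $\rho\in(0,1]$, *admissible* if the following hold with uniform constants:

* **(A1)** $\mu(A)\ll\rho$.
* **(A2)** $\mu(A\triangle h_sA)\ll(|s|/\rho)^a\mu(A)$ for $h=u,\bar u$ and all $s$.
* **(A3)** $\mu(g_tA\cap A')\ll(\min(\rho,\rho')+e^{-t})^{1/2}(\mu(A)+\mu(A'))$ for all members $A,A'$ and all $t\ge0$.

**Proposition 6.** *The family of all balls is admissible. So is the family of all tubes with centres in a compact set.*

*Proof.* Lemma 2 gives (A2). Lemma 5 with $L=1$ gives (A1) for small radii, and (A1) is trivial for the others.

For (A3), put
$$I=\mu(g_tA\cap A')=\mu(A\cap g_{-t}A'),\qquad m=\mu(A)+\mu(A'),$$
and let $\rho_*=\min(\rho,\rho')$ and $q=\max(\rho,\rho')/\rho_*$.

*Tubes.* We may assume $\rho_*\le r_{\mathcal C}$. Apply Lemma 3 with $F$ the tube of smaller radius, using $u$ if that tube is $A'$ and $\bar u$ if it is $A$. Lemma 5(3) gives $I\ll m(\rho_*+e^{-2t})$.

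*Balls.* We prove the two bounds
$$I\ll m/q,\qquad I\ll mq(\rho_*+e^{-t}).\tag{3}$$
Their geometric mean is (A3).

The first bound is trivial if $q=1$. Otherwise it follows from Lemmas 3 and 5(1), with $F$ the ball of smaller radius.

The second is trivial if $t\le2$ or $q\rho_*=r_0$. So assume that $t>2$ and that both radii $r,r'$ are below $r_0$. Let $\ell,\ell'$ be the systoles of the centres, and put $\theta=e^{-t}/2$.

Suppose $\ell'\le\ell$. For $y\in g_tA\cap A'$, let $w$ be the vector given by Lemma 4(3) for $A'$. Since $g_{-t}y\in A$,
$$e^{-t}|w_1|+e^t|w_2|\ge\mathrm{sys}(g_{-t}y)\ge0.99\ell\ge0.99\ell'.$$
As $|w_1|\le1.02\ell'$, this gives $|w_2|\ge\theta\ell'$. Thus $g_tA\cap A'\subset(A')^{2,\theta}$. Lemmas 3 and 5(2) give
$$I\ll\mu(A)\,r'(1+e^{-t}/r).$$

If $\ell\le\ell'$, the symmetric argument gives $A\cap g_{-t}A'\subset A^{1,\theta}$. Averaging along $\bar u$ then gives $I\ll\mu(A')\,r(1+e^{-t}/r')$. In both cases the second bound in (3) follows. ∎

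**Remark 7.** The invariance principle below uses only admissibility, so it is not tied to the metric $d$. A Euclidean ball of radius $r$ in a compact part of a smooth chart satisfies (A2). It also lies in a $d$-ball of comparable radius and measure, which gives (A1) and (A3). Theorem A therefore holds for such balls too.

## 5. Decorrelation

**Lemma 8.** *For measurable $F,H:X\to[0,1]$ and $L\ge1$,*
$$|\operatorname{Cov}(F,H)|\ll L^{-\eta}\|F\|_2\|H\|_2+\sup_{|s|\le L}\|F\circ u_s-F\|_1+\sup_{|s|\le L}\|H\circ\bar u_s-H\|_1.$$

*Proof.* Let $U$ and $\bar U$ be the self-adjoint operators averaging $u_s$ and $\bar u_s$ over $|s|\le L$. We first bound $U\bar U$ on $L^2(G)$ by the classical ping-pong argument.

Let $\Omega\subset G$ consist of the matrices whose first column satisfies $|w_1|\le|w_2|$. The sets $u_s\Omega$ and $u_{s'}\Omega$ are disjoint when $|s-s'|>2$. Expanding the square gives $\|U1_\Omega\|^2\le2/L$, where $1_\Omega$ acts by multiplication. Likewise $\|\bar U1_{\Omega^c}\|^2\le2/L$. Hence
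$$\|U\bar U\|_{L^2(G)}\le\|U1_\Omega\|+\|1_{\Omega^c}\bar U\|\le2\sqrt{2/L}.$$
By (1), $|\operatorname{Cov}(UF,\bar UH)|\ll L^{-\eta}\|F\|_2\|H\|_2$. Replacing $UF$ by $F$ and $\bar UH$ by $H$ costs at most the two suprema. ∎

**Proposition 9.** *Let $A_1,\dots,A_k$, with $k\le4$, belong to an admissible family. Let $t_1\le\dots\le t_k$, $\xi_i=1_{A_i}\circ g_{t_i}$, and $\Delta=t_{j+1}-t_j$ for some $j<k$. Then*
$$|\operatorname{Cov}(\xi_1\cdots\xi_j,\ \xi_{j+1}\cdots\xi_k)|\ll e^{-\kappa\Delta}\sum_i\mu(A_i).$$

*Proof.* Put $m=\sum_i\mu(A_i)$.

Suppose first that some scale satisfies $\rho_i\le e^{-\Delta/4}$. Choose $i'$ on the other side of the gap. By (A3), the mean of the full product is at most $\int\xi_i\xi_{i'}\,d\mu\ll e^{-\Delta/8}m$. By (A1), the product of the two means is at most $\mu(A_i)\mu(A_{i'})\ll e^{-\Delta/4}m$.

Otherwise, use invariance to translate time so that $t_j=-\Delta/2$ and $t_{j+1}=\Delta/2$. Put $L=e^{\Delta/2}$. For $i\le j$ and $|s|\le L$, the identity $g_{t_i}u_s=u_{se^{2t_i}}g_{t_i}$ and (A2) give
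$$\|\xi_i\circ u_s-\xi_i\|_1\ll e^{-a\Delta/4}\mu(A_i).$$
The same holds for $i>j$ with $\bar u_s$. Apply Lemma 8 to the two products, each of which has $L^2$ norm at most $\sqrt m$. ∎

**Proof of Theorem B.** Since $K$ maps balls to balls, we may take $h=g_t$ with $t\ge0$. By Propositions 6 and 9, the left side is $\ll e^{-\kappa t}\max(\mu(B),\mu(B'))$. It is also at most $\min(\mu(B),\mu(B'))$. Take the geometric mean. ∎

Now let $(A_t)$ be a measurable choice from an admissible family, with scales $\rho_t$. For a bounded Borel set $I\subset[0,\infty)$, write
$$\xi_t=1_{A_t}\circ g_t,\qquad S(I)=\int_I\xi_t\,d\nu(t),\qquad E(I)=\mathbb ES(I).$$
A bar over a random variable denotes subtraction of its mean. We claim that
$$\mathbb E\bar S(I)^2\ll E(I),\qquad\mathbb E\bar S(I)^4\ll E(I)^2+E(I).\tag{4}$$

The first bound follows by integrating Proposition 9 with $k=2$.

For the second, split $t_1\le\dots\le t_4$ at a largest gap. The joint cumulant of the $\xi_{t_i}$ is a fixed polynomial in their joint moments, which lie in $[0,1]$. It vanishes when every moment is replaced by its factorization across the gap. By Proposition 9, the cumulant is therefore
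$$O\Big(e^{-\kappa(t_4-t_1)/3}\sum_i\mu(A_{t_i})\Big).$$
Integrating over $I^4$ shows that $\mathbb E\bar S(I)^4-3(\mathbb E\bar S(I)^2)^2=O(E(I))$. This proves (4).

**Lemma 10.** *Let $I_1,\dots,I_j$ be disjoint bounded intervals, with $I_j$ to the right of all the others at distance at least $\Delta$. Let $\varphi:\mathbb R^{j-1}\to[0,1]$ and $\psi:\mathbb R\to[0,1]$ be $M$-Lipschitz for the $\ell^1$ norm, with $M\ge1$. Then, uniformly in $j$,*
$$\big|\operatorname{Cov}\big(\varphi(S(I_1),\dots,S(I_{j-1})),\ \psi(S(I_j))\big)\big|\ll Me^{-\kappa\Delta}.$$

*Proof.* Let $\tau$ be the midpoint of the gap before $I_j$. Delete from all the integrals the times $t$ with $\rho_t<e^{-|t-\tau|/2}$. By (A1), this changes the two functions by $O(Me^{-\Delta/4})$ in $L^1$.

Compose both functions with $g_{-\tau}$ and put $L=e^{\Delta/2}$. For a remaining $t\le\tau-\Delta/2$ and $|s|\le L$, (A2) gives
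$$\|1_{A_t}\circ g_{t-\tau}u_s-1_{A_t}\circ g_{t-\tau}\|_1\ll(Le^{-2|t-\tau|}/\rho_t)^a\le e^{-a|t-\tau|/2}.$$
The same holds for $t\ge\tau+\Delta/2$ with $\bar u_s$. After integration in $t$, both suprema in Lemma 8 are $O(Me^{-a\Delta/4})$. ∎

## 6. Proof of Theorems A and C

We prove Theorem A(1) for any admissible family with $E_T\to\infty$. The scheme of blocking and coupling follows [BP].

**Step 1: blocks.** Partition $[0,\infty)$ into consecutive half-open intervals $J_1,I_1,J_2,I_2,\dots$ with integer endpoints. The gap $J_j$ has length $\lceil\log^2(j+1)\rceil$. The block $I_j$ is the shortest one with $E(I_j)\ge\sqrt j$, so that $E(I_j)\le\sqrt j+1$.

Let $T_j$ be the right endpoint of $I_j$. Throughout, $j$ is determined by $T_j\le T<T_{j+1}$, and so $E_T\asymp j^{3/2}$.

Put $Y_j=S(I_j)$. By (4), $\mathbb E\bar Y_j^4\ll j$. Markov's inequality and the Borel–Cantelli lemma give $Y_j=O(j^{1/2+\varepsilon})$ almost surely.

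The Gál–Koksma lemma [GK] says that if $\mathbb E(\sum_{m<i\le n}\zeta_i)^2\ll n-m$ for all $m<n$, then $\sum_{i\le n}\zeta_i=O(n^{1/2+\varepsilon})$ almost surely. By (4), it applies to the values of $\bar S$ on the successive unit intervals making up the gaps. The first $j$ gaps contain $O(j\log^2(j+1))$ such intervals. Thus, almost surely,
$$S_T-E_T=\sum_{i\le j}\bar Y_i+O(j^{1/2+\varepsilon}).\tag{5}$$

By Proposition 9, the covariances $\operatorname{Cov}(\xi_s,\xi_t)$ across any one endpoint have total absolute integral $O(1)$. There are $O(j)$ endpoints in $[0,T)$. Applying (4) to the gaps and to the final incomplete block gives
$$\sigma_T^2=\sum_{i\le j}\operatorname{Var}Y_i+O(j^{1+\varepsilon}).\tag{6}$$

**Step 2: random rounding.** Adjoin independent uniform variables $\omega_j\in[0,1)$, independent of $y\in X$, and put
$$Z_j=j^{-2}\big\lfloor j^2\min(Y_j,3j^3)+\omega_j\big\rfloor.$$
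If $Y_j>3j^3$, then $\bar Y_j>j^3$. Hence
$$\|Z_j-Y_j\|_2\le j^{-2}+(j^{-6}\mathbb E\bar Y_j^4)^{1/2}\ll j^{-2}.$$
It follows that $\sum_j|\bar Z_j-\bar Y_j|<\infty$ almost surely and that $\sum_j|\operatorname{Var}Z_j-\operatorname{Var}Y_j|<\infty$. So (5) and (6) hold with $Z_i$ in place of $Y_i$. Also $|Z_j-\mathbb EY_j|\le|\bar Y_j|+1$, so $\mathbb E\bar Z_j^4\ll j$.

**Step 3: coupling.** For real $b,b'$, we have $\mathbb P(\lfloor b+\omega_j\rfloor\ne\lfloor b'+\omega_j\rfloor)\le|b-b'|$. Let $\mathcal E$ be any event determined by $Z_1,\dots,Z_{j-1}$. Its conditional probability given $y$ is therefore a $j^2$-Lipschitz function of $(Y_1,\dots,Y_{j-1})$. Likewise, the conditional probability of $\{Z_j=z\}$ is a $j^2$-Lipschitz function of $Y_j$.

The two events are conditionally independent given $y$. Lemma 10 gives
$$|\mathbb P(\mathcal E,\ Z_j=z)-\mathbb P(\mathcal E)\mathbb P(Z_j=z)|\ll j^2e^{-\kappa\log^2j}.$$
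Let $\beta_j$ be the total variation distance between the joint law of $(Z_1,\dots,Z_{j-1})$ and $Z_j$, and the product of these two laws. Since $Z_j$ takes $O(j^5)$ values, $\beta_j\ll j^7e^{-\kappa\log^2j}$. This is summable.

Berbee's coupling lemma [Be] gives a variable $Z_j^*$ with the law of $Z_j$, independent of $(Z_1,\dots,Z_{j-1})$, such that $\mathbb P(Z_j^*\ne Z_j)\le\beta_j$. It is a function of $Z_1,\dots,Z_j$ and one fresh uniform variable. Consequently the $Z_j^*$ are independent. Almost surely, $Z_j^*=Z_j$ for all large $j$.

**Step 4: Brownian motion.** Apply Skorokhod embedding and the transfer theorem [Ka, Chapter 14 and Theorem 6.10]. On a further extension there are a Brownian motion $W$ and independent $\tau_j\ge0$ with
$$\sum_{i\le j}\bar Z_i^*=W\Big(\sum_{i\le j}\tau_i\Big),\qquad\mathbb E\tau_j=\operatorname{Var}Z_j,\qquad\mathbb E\tau_j^2\le4\,\mathbb E\bar Z_j^4\ll j.$$
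Since $\sum_j\operatorname{Var}(\tau_j)/j^{2+2\varepsilon}<\infty$, Kolmogorov's criterion and (6) give
$$\sum_{i\le j}\tau_i=\sigma_T^2+O(j^{1+\varepsilon})\quad\text{almost surely}.$$

The reflection principle and Borel–Cantelli show that, for all large $j$, the oscillation of $W$ on every subinterval of $[0,j^2]$ of length $j^{1+2\varepsilon}$ is at most $j^{1/2+2\varepsilon}$. By (4), $\sigma_T^2\ll E_T\asymp j^{3/2}$. So (5) becomes
$$S_T-E_T=W(\sigma_T^2)+O(j^{1/2+2\varepsilon}).$$
This is the asserted approximation. The law of the iterated logarithm for $W$ completes the proof of A(1).

**Step 5: the variance in discrete time.** Put $m_n=\mu(A_n)$ and suppose $m_n\to0$. For fixed $M$, Proposition 9 gives
$$\sigma_N^2=E_N+2\sum_{\substack{n<n'<N\\n'-n\le M}}\mu(g_{n'-n}A_n\cap A_{n'})+o(E_N)+O(e^{-\kappa M}E_N).$$
The term $o(E_N)$ collects the products $m_nm_{n'}$ with $|n-n'|\le M$. Letting $N\to\infty$ and then $M\to\infty$ gives $\liminf\sigma_N^2/E_N\ge1$.

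If the balls shrink to a point that is not periodic under $g_1$, the displayed intersections are empty for large $n$. Then $\sigma_N^2\sim E_N$.

Since $E_N^{1/3+\varepsilon}=o(\sigma_N)$ for small $\varepsilon$, the central limit theorem follows from A(1). Proposition 9 also gives $|\sigma_{N+1}^2-\sigma_N^2|\ll1$. Almost surely, $W$ oscillates by $O(\sqrt{\log t})$ on intervals of bounded length near $t$. So its law of the iterated logarithm holds along the sequence $\sigma_N^2$. By Proposition 6, this proves Theorem A. ∎

**Proof of Theorem C.** The count is $S_N$ for the admissible targets $A_n=\mathcal T(x_n,r_n)$, so the preceding proof applies. It remains to estimate their measures.

Let $r\le r_0$. During $[0,1]$, the orbit of a point of $\mathcal T(x,r)$ spends time at least $r$ in $B(x,2r)$. By Lemma 5(1), it spends time $O(r)$ in $B(x,r)$. The orbits of other points do not meet $B(x,r)$ during $[0,1]$. Integrating and using Lemma 1 gives
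$$\mu(\mathcal T(x,r))\asymp\mu(B(x,r))/r\qquad(x\in X,\ r\le r_0).\tag{7}$$
For $x$ in a compact set, $\mu(B(x,r))\asymp r^D$. Hence $\mu(\mathcal T(x,r))\asymp r^{D-1}$ for all $r\le1$.

For the last assertion, a hit of $B(x,r(t))$ during $[n,n+1]$ implies a hit of $B(x,r(n))$. It is implied by a hit of $B(x,r(n+1))$. Both corresponding series converge exactly when $\int_0^\infty r(t)^{D-1}dt$ does. ∎

**Proposition 11.** *In the space of unimodular planar lattices, there are $x_n$ and $r_n\to0$ such that $\sum_n\mu(\mathcal T(x_n,r_n))=\infty$, but almost surely $g_ny\in\mathcal T(x_n,r_n)$ for only finitely many $n$.*

*Proof.* Let $x(\ell)=\ell\mathbb Z\oplus\ell^{-1}\mathbb Z$, and suppose $2\ell^2\le r\le r_0$. A lattice with a primitive vector within $r\ell/10$ of $(\ell,0)$ has the form $kg_su_bx(\ell)$. Here $|b|\le\ell^2$, and both $|s|$ and the angle of the rotation $k$ are at most $r/5$. Such a lattice lies in $B(x(\ell),r)$. Siegel's mean value formula and (7) give $\mu(\mathcal T(x(\ell),r))\gg r\ell^2$.

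For large $j$, put $\ell_j^2=1/(j\log^2j)$ and $\delta_j=1/\log\log j$. At consecutive times $n_j+i$, use the block of targets
$$\mathcal T\big(x(e^i\ell_j),\ e^{-2i}\delta_j\big),\qquad0\le i\le\tfrac18\log j.$$
Their measures sum to $\gg1/(j\log j\log\log j)$, and this series diverges.

By Lemma 4(3), any hit in the block forces $g_{n_j}y$ to have a nonzero vector of length $O(\ell_j)$. By Siegel's formula this has probability $O(\ell_j^2)$, which is summable. ∎

## 7. Proof of Theorem D

Applied directly to normalized indicators of radius-$r$ balls, (2) loses a factor $1/r$. The next lemma recovers this factor by averaging along the flow.

**Lemma 12.** *Let $f,f'\ge0$ be bounded and $K$-invariant. Suppose $F=\int_0^1f\circ g_s\,ds$ and $F'=\int_0^1f'\circ g_s\,ds$ are everywhere at most $1$. Then for $t\ge0$,*
$$|\operatorname{Cov}(F,F'\circ g_t)|\ll e^{-\kappa t}\sqrt{\mu(f)\mu(f')}.$$

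*Proof.* Write $R=\sqrt{\mu(f)\mu(f')}$. For $t\le6$ the bound follows from Cauchy–Schwarz, so assume $t>6$.

Put $|h|=\log\|h\|$, using the operator norm. This function is symmetric and subadditive. In the coordinates $h=kg_sk'$, $s\ge0$, Haar measure is $\sinh(2s)\,dk\,ds\,dk'$.

For $0<\delta\le1$, let $f_\delta(q)$ be the Haar average of $f(bq)$ over $|b|\le\delta$. It is $K$-invariant and has mean $\mu(f)$. The hypothesis $F\le1$ gives
$$f_\delta\le\frac{\sinh2\delta}{\int_0^\delta\sinh2s\,ds}\ll\delta^{-1},\qquad\text{so}\qquad\|f_\delta\|_2^2\ll\mu(f)/\delta.\tag{8}$$
The same holds for $f'$.

Let $c(h)=\int f(q)f'(hq)\,d\mu(q)\ge0$, and define $c_\delta$ in the same way from $f_\delta,f'_\delta$. Both functions are bi-$K$-invariant. Moreover, $c_\delta(h)$ is the average of $c(b'hb^{-1})$ over $|b|,|b'|\le\delta$.

Put $\chi(s)=\max(1-|s|,0)$ and $\Psi(h)=\chi(|h|-t)/\sinh(2|h|)$. Then
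$$\int F\cdot F'\circ g_t\,d\mu=\int\chi(s-t)c(g_s)\,ds=\int_G\Psi c.$$
By (2) and (8),
$$\int_G\Psi c_\delta=\mu(f)\mu(f')+O(e^{-\eta t}R/\delta).$$

As a function of $|h|$, $\Psi$ has Lipschitz constant $O(e^{-2t})$. Let $\mathcal A_p=\{h:t-p\le|h|\le t+p\}$. Moving the two averages from $c$ to $\Psi$ gives
$$\Big|\int_G\Psi(c-c_\delta)\Big|\ll\delta e^{-2t}\int_{\mathcal A_3}c\le\delta e^{-2t}\int_{\mathcal A_5}c_1\ll\delta R.$$
The middle inequality uses $c\ge0$. The last uses $c_1\le\|f_1\|_2\|f'_1\|_2\ll R$ and the fact that $\mathcal A_5$ has Haar measure $O(e^{2t})$. Take $\delta=e^{-\eta t/2}$. ∎

**Proof of Theorem D.** The path $s\mapsto[g_sq]$ lifts to a unit-speed minimizing geodesic in Teichmüller space. For $r\le1$, proper discontinuity shows that a unit segment meets only boundedly many of the $r$-balls about lifts of $P$. It spends time at most $2r$ in each. Thus a unit segment spends time at most $C_Pr$ within distance $r$ of $P$. Taking $C_P\ge1$, this holds for all $r>0$.

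Let $p(r)$ be the measure of the set of $q$ such that $d_{\mathcal M}([g_sq],P)<r$ for some $s\in[0,1]$. The function $p$ is nondecreasing. Integrating occupation times gives
$$\mathcal V(r)\le C_P\,r\,p(r),\qquad\min(r'-r,\tfrac12)\,p(r)\le\mathcal V(r')\quad(r'>r).\tag{9}$$
Let $c_*$ be the infimum in the theorem.

Suppose $0<c<c_*$, and choose $c'\in(c,c_*)$. By monotonicity and (9),
$$\sum_{n\ge1}p(cr(n))\le\int_0^\infty p(cr(t))\,dt\ll_{c,c'}\int_0^\infty\frac{\mathcal V(c'r(t))}{r(t)}\,dt<\infty.$$
By Borel–Cantelli, the lower limit is almost surely at least $c$.

Suppose $c>c_*$, and choose $c'\in(c_*,c)$. The first inequality in (9) gives $\int_0^\infty p(c'r(t))\,dt=\infty$, and hence $\sum_np(c'r(n+1))=\infty$. Define
$$f^{(n)}(q)=\frac{1\{d_{\mathcal M}([q],P)<cr(n+1)\}}{C_P\,c\,r(n+1)},\qquad F_n=\int_0^1f^{(n)}\circ g_s\,ds\le1.$$
The second inequality in (9) gives $\sum_n\mu(F_n)=\infty$. By Lemma 12,
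$$\operatorname{Var}\sum_{n<N}F_n\circ g_n\ll\sum_{n<N}\mu(F_n).$$
Chebyshev's inequality and monotonicity in $N$ show that $\sum_nF_n(g_nq)=\infty$ almost surely. So the lower limit is at most $c$. Letting $c$ approach $c_*$ through countably many values proves the formula.

For the Masur–Veech measure on the principal stratum, $\mathcal V(r)\asymp r^{6g-6+2n}$ for small $r$ [DW, §2.6]. This gives the integral test. Taking $r(t)=(1+t)^{-\alpha}$ gives the logarithm law. ∎
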